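# Counting periodic equatorial orbits in a black bounce scenario

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodic orbits in the Simpson–Visser black bounce carry a rational label $q=w+v/z$. We determine how many different orbits can share a label. In the static geometry we prove that, for every throat radius and angular momentum, there are at most three, and that this bound is attained. The label is strictly monotonic in the energy for exterior orbits and for the inner and outer throat-crossing orbits. This fails for orbits that oscillate in a single potential well centered on the throat: there $q$ has at most two critical points, and two do occur. For the rotating wormhole with $|a|\le M$, we prove that each apastron outside the retrograde photon radius and each value of the azimuthal advance determine exactly one throat-crossing orbit.

## 1 Introduction

Horizon-scale images [1] and gravitational-wave detections [2] have made it possible to test whether compact objects are the black holes of General Relativity. Such tests need alternatives whose orbital dynamics is well understood. A simple one is the black bounce of Simpson and Visser [3], together with its rotating version [4]. As a single parameter $r_{min}$ grows, it passes from a black hole to a traversable wormhole.

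Levin and Perez-Giz [5] organized the closed orbits of Schwarzschild and Kerr by a rational number $q$. Zhou and Xie [6] studied precessing and periodic motion around the static black bounce. Bragado and Olmo [7] extended the taxonomy to the rotating case and to orbits that cross the throat. More recent work treats the black bounce precession in the weak field and numerically [8], and computes crossing periodic orbits of rotating Ellis–Bronnikov wormholes [9].

These works assign a label to each orbit. To turn the labels into a classification, one must also know how many orbits carry each label. This depends on the monotonicity of $q$ in the energy, which was observed for Kerr in [5] and tested numerically in [10]. In [7] it is argued from limiting cases that $q$ increases on inner crossing orbits and decreases on outer ones. It is also stated there that, when the throat is the only minimum of the potential, the limits of $q$ are its values at the two ends of the energy interval.

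Here we solve the counting problem for the static metric (Theorem 2). We prove the first two statements of [7], show that the third is false in general, and obtain the sharp bound of three orbits per label. For the rotating metric we prove monotonicity of the exterior orbits (Proposition 1) and classify the crossing orbits by their apastron (Theorem 6).

Lemma 3 adapts an argument of Korman, Li and Ouyang [11] for nonlinearities with one inflection point. Our equation can have two, and that case needs a separate estimate (Lemma 5).

We set $G=c=M=1$ and write $\ell=r_{min}$. The constants $E$ and $L$ are the energy and angular momentum per unit mass.

## 2 Classification of orbits

### 2.1 Equatorial motion

Let $\rho=\sqrt{r^2+\ell^2}$, $u=1/\rho$ and $D=1-2u+a^2u^2$. The equatorial metric is [3,4]

$$ds^2=-(1-2u)\,dt^2-4au\,dt\,d\varphi+\frac{dr^2}{D}+(\rho^2+a^2+2a^2u)\,d\varphi^2 .$$

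It describes a traversable wormhole if $|a|>1$ or $\ell>r_+=1+\sqrt{1-a^2}$. With $j=L-aE$, timelike geodesics obey $(dr/d\tau)^2=P$ and $d\varphi/d\tau=u^2N/D$, where

$$\begin{aligned}
P&=(E-aju^2)^2-D(1+j^2u^2)\\
&=E^2-1+2u-\left[L^2+a^2(1-E^2)\right]u^2+2j^2u^3,\\
N&=a(E-aju^2)+jD=L(1-2u)+2aEu .
\end{aligned}\tag{1}$$

By an *orbit* we mean a future-directed timelike geodesic that oscillates between two simple turning points without meeting a horizon. Orbits related by an isometry are identified. An orbit is *exterior* if it stays on one side of the throat $r=0$, and *crossing* otherwise.

### 2.2 Relation with rational numbers

Let $u_0$ be the value of $u$ at apastron. The azimuth accumulated between successive apastra is

$$\Delta\varphi=2\int_{u_0}^{u_p}\frac{N\,\omega\,du}{D\sqrt P},\qquad \omega=(1-\ell^2u^2)^{-1/2}.\tag{2}$$

For an exterior orbit, $u_p$ is the periastron. For a crossing orbit, $u_p=1/\ell$, and successive apastra lie on opposite sides of the throat.

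As in [5,7], we define $q$ by $\Delta\varphi=2\pi(1+q)$. The orbit closes exactly when $q$ is rational. Writing $q=w+v/z$, with $0\le v<z$ and $v,z$ coprime, gives the triplet $(z,w,v)$. Crossing orbits can sweep less than $2\pi$, so we allow negative $w$. All counts refer to $q$ itself, and not to the one-sided label $q_{obs}$ that [7] derives from it.

## 3 General behavior of $q$ for exterior orbits

We orient $\varphi$ so that $L>0$. Counter-rotating orbits then have $a<0$.

**Proposition 1.** *Let $|a|\le1$ and $\ell\ge0$. On every exterior orbit with $E,L>0$, one has $\partial q/\partial E>0$ at fixed $L$.*

*Proof.* Since $D$ vanishes at $u=1/r_+$, we have $P(1/r_+)\ge0$. Hence $P$ has a third root, and

$$P=2j^2(u-u_0)(u_p-u)(u_3-u),\qquad u_0<u_p<u_3\le 1/r_+\le1 .$$

From (1) one finds

$$\partial_E\frac{N}{D\sqrt P}=-\frac{EL+2au}{P^{3/2}} .$$

Write (2) as an integral over a small loop around $[u_0,u_p]$ and differentiate. This gives

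$$\partial_E\Delta\varphi=-\oint\frac{g\,du}{[(u-u_0)(u_p-u)]^{3/2}},\qquad g=\frac{(EL+2au)\,\omega}{[2j^2(u_3-u)]^{3/2}} .$$

The loop integral vanishes when $g$ is replaced by an affine function, because the integrand is then $O(u^{-2})$ at infinity. Subtracting the chord $\bar g$ of $g$ on $[u_0,u_p]$ and collapsing the loop, we get

$$\partial_E\Delta\varphi=2\int_{u_0}^{u_p}\frac{(\bar g-g)\,du}{[(u-u_0)(u_p-u)]^{3/2}} .$$

It therefore suffices to show that $g$ is strictly convex. For $a\ge0$, it is a product of positive, nondecreasing, convex functions, one of them strictly convex.

For $a<0$, let $e_1,e_2,e_3$ be the elementary symmetric functions of the roots. Then $2/(1-E^2)=e_2/e_3=\sum 1/u_i\ge3$, so $E^2\ge1/3$. The inequality $e_1^2\ge3e_2$ reads

$$L^2+a^2(1-E^2)\ge\sqrt{12}\,(L+|a|E).$$

Since $\sqrt{12}\,|a|E\ge2|a|\ge a^2(1-E^2)$, it follows that $L\ge\sqrt{12}$. Thus $EL\ge2\ge2|a|u_3$, and

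$$\frac{EL+2au}{(u_3-u)^{3/2}}=\frac{EL-2|a|u_3}{(u_3-u)^{3/2}}+\frac{2|a|}{(u_3-u)^{1/2}}$$

is positive, increasing and strictly convex. Multiplication by $\omega$ preserves these properties. ∎

## 4 Orbits in the Simpson–Visser metric

Let $a=0$ and $L>0$. For $\ell\le2$ all orbits are exterior, and Proposition 1 gives at most one per label. From now on in this section, $\ell>2$.

### 4.1 Wormhole case: the families of orbits

Define

$$y=\ell u,\qquad \eta=\ell u_0,\qquad \kappa=\frac{\ell^2}{L^2},\qquad F(y)=y^3-\frac\ell2y^2+\kappa y .$$

Then $P=2L^2\ell^{-3}[F(y)-F(\eta)]$ and $E^2=1-2L^2\ell^{-3}F(\eta)$. An orbit crosses the throat exactly when $F'(\eta)>0$ and $F>F(\eta)$ on $(\eta,1]$.

For $L^2\ge12$, the zeros of $F'$ are $y_s=\ell/r_c^+$ and $y_u=\ell/r_c^-$. Here $r_c^\pm=\frac12\big(L^2\pm L\sqrt{L^2-12}\big)$ are the radii of the Schwarzschild circular orbits, and $y_s\le\ell/6\le y_u$. There are two situations.

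* If $L^2<12$ or $y_s\ge1$, then $F'>0$ on $[0,1)$. Every $\eta\in(0,1)$ gives a crossing orbit, and there are no other orbits. We call this the **central** family.
* Otherwise, let $\eta_*\le y_s$ solve $F(\eta_*)=F(\min\{y_u,1\})$. There are three families, some possibly empty. The **outer** crossing orbits have $0<\eta<\eta_*$. The **exterior** orbits have $\max\{0,\eta_*\}<\eta<y_s$. The **inner** crossing orbits have $y_u<\eta<1$.

Each family is parametrized by $E$ in an interval.

**Theorem 2.** *Fix $\ell>2$ and $L>0$.*

*(i) One has $dq/dE>0$ on the exterior and inner families, and $dq/dE<0$ on the outer family.*

*(ii) On the central family, $q(E)$ behaves as follows.*

| Region | Parameters | Behavior of $q(E)$ |
|---|---|---|
| I | $\kappa\le\min\{6,\,4\ell-21\}$ | strictly decreasing |
| II | $4\ell-21<\kappa\le6$ | at most one critical point, a maximum |
| III | $6<\kappa\le4\ell-21$ | at most one critical point, a minimum |
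| IV | $\max\{6,\,4\ell-21\}<\kappa<6+\frac{4\ell^2}{27}$ and $\ell<\frac{27}2$ | at most two critical points; if two, a maximum followed by a minimum |
| V | all other values | strictly increasing |

*In region IV, moreover, $q<0$ throughout the family.*

*(iii) At most three periodic orbits share a label $(z,w,v)$. On a nonempty open subset of region IV, three central orbits do share a label.*

The rest of this section proves the theorem. For crossing orbits, put $x=1-\eta$ and $y=1-xs$ with $s\in[0,1]$. The energy increases with $x$. We use the abbreviations

$$s_1=1+s,\qquad s_2=1+s+s^2,\qquad m=\frac\ell2-3,\qquad p=F'(1)=\kappa-\ell+3 .$$

Equation (2) becomes

$$1+q=\sqrt{\ell/2}\;\big\langle Z^{-1/2}\big\rangle,\qquad Z=(2-xs)\,Q,\tag{3}$$

where

$$Q=\frac{F(y)-F(\eta)}{y-\eta}=p+mxs_1+x^2s_2>0,\qquad \langle h\rangle=\frac1\pi\int_0^1\frac{h\,ds}{\sqrt{s(1-s)}} .$$

Primes on $q$, $Q$ and $Z$ denote $\partial_x$. In particular,

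$$Z'=-sp+2ms_1(1-xs)+xs_2(4-3xs).\tag{4}$$

As $\eta\to\eta_*$ in the outer family, or $\eta\to y_u$ in the inner family, $Q$ acquires a zero in $[0,1]$. Such a zero is either double or at an endpoint, so $q\to\infty$ by Fatou's lemma.

### 4.2 Crossing orbits as oscillations of a pendulum

Set $\tan\chi=r/\ell$, so that $y=\cos\chi$, and let a dot denote $d/d\sigma$ with $\sigma=\varphi/\sqrt\ell$. Then $\dot\chi^2=2[F(\cos\chi)-F(\eta)]$, and hence

$$\ddot\chi+f(\chi)=0,\qquad f(\chi)=\sin\chi\;F'(\cos\chi).$$

Differentiating $f$ twice gives

$$f''(\chi)=\sin\chi\;\Pi(\cos\chi),\qquad \Pi(y)=6-\kappa+4\ell y-27y^2 .\tag{5}$$

**Lemma 3.** *Consider a crossing orbit with apastron $\eta$.*

*(a) If $\Pi$ does not change sign on $(\eta,1)$, then $q'$ is nonzero and has the sign of $-\Pi$.*

*(b) Suppose that $\Pi$ changes sign exactly once on $(\eta,1)$ and that $q'=0$. Then $q''$ is nonzero and has the sign that $\Pi$ takes just below $y=1$.*

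*Proof.* Let $\chi(\sigma,c)$ be the solution with $\chi(0)=0$ and $\dot\chi(0)=c>0$, and let $\Theta(c)$ be the first zero of $\dot\chi$. Then $1+q=\sqrt\ell\,\Theta/\pi$. Also $dc/dx>0$ and $f_0:=f(\chi(\Theta))>0$.

The function $\xi=\partial_c\chi$ solves $\ddot\xi+f'\xi=0$ with $\xi(0)=0$ and $\dot\xi(0)=1$. Its Wronskian with $\dot\chi$ is $\dot\xi\dot\chi-\xi\ddot\chi=c$. Hence $\xi/\dot\chi$ is positive and strictly increasing on $(0,\Theta)$, and $f_0\,\xi(\Theta)=c$. Differentiating $\dot\chi(\Theta(c),c)=0$ gives $f_0\Theta'=\dot\xi(\Theta)$.

The function $\zeta=\ddot\chi$ solves $\ddot\zeta+f'\zeta=-f''\dot\chi^2$, with $\zeta(0)=0$, $\zeta(\Theta)=-f_0$ and $\dot\zeta(\Theta)=0$. Multiplying this equation by $\xi$ and integrating by parts, we obtain

$$f_0^2\,\Theta'=-\int_0^\Theta f''\,\dot\chi^2\,\xi\,d\sigma .\tag{6}$$

This proves (a).

Now suppose that $\Theta'=0$. The function $\xi_2=\partial_c^2\chi$ solves $\ddot\xi_2+f'\xi_2=-f''\xi^2$ with zero initial data, and $f_0\Theta''=\dot\xi_2(\Theta)$. The same integration gives $c\,\Theta''=-\int_0^\Theta f''\xi^3\,d\sigma$.

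Let $k$ be the value of $\xi/\dot\chi$ at the point where $f''$ changes sign. The integral in (6) vanishes, so

$$c\,\Theta''=-\int_0^\Theta f''\,\xi\,(\xi^2-k^2\dot\chi^2)\,d\sigma .$$

Both $f''$ and $\xi^2-k^2\dot\chi^2$ change sign at that point, and the latter is negative before it. This proves (b). ∎

The parabola $\Pi$ is concave, with $\Pi(0)=6-\kappa$ and $\Pi(1)=4\ell-21-\kappa$. On $(0,1)$ it therefore behaves as follows.

* In region I, $\Pi>0$. In region V, $\Pi\le0$.
* If $\kappa\le6$, it changes sign at most once, and is then negative on the throat side. So *every critical point of $q$ is a nondegenerate maximum*.
* In region III, it changes sign at most once, and is then positive on the throat side. So every critical point is a nondegenerate minimum.

Two consecutive critical points cannot both be nondegenerate maxima, nor both nondegenerate minima. This proves part (ii) outside region IV.

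### 4.3 Inner and outer orbits

On the inner family $\eta>\ell/6$, so $m+3x=\ell/2-3\eta<0$. Since $2s_2\le3s_1$,

$$Q'=ms_1+2xs_2\le s_1(m+3x)<0 .$$

Thus $Z'<0$, and (3) gives $q'>0$.

On the outer family, suppose first that $\kappa\le6$. Any critical point would be a nondegenerate maximum. Since $q\to\infty$ at the low-energy end, it would be preceded by a local minimum, which is impossible. Hence $q'<0$.

If instead $\kappa>6$, then $L^2\ge12$ gives $\ell^2>72$. So $m>0$ and $y_s<1<y_u$, which implies $p<0$. Equation (4) then gives $Z'>0$, and again $q'<0$. Together with Proposition 1, this proves part (i).

### 4.4 Central orbits in region IV

In this region $\Pi$ has two roots $0<y_1<2\ell/27<y_2<1$, and Lemma 3 does not cover orbits with $\eta<y_1$. We treat small and large throats separately.

**Lemma 4.** *If $2<\ell\le23/6$ and $\kappa\ge6$, then $q'>0$ for $0<x<1$.*

*Proof.* Here $m<-1$. The moments are $\langle s\rangle=\frac12$, $\langle s^2\rangle=\frac38$ and $\langle s^3\rangle=\frac5{16}$, so (4) gives

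$$\langle Z'\rangle=-\frac p2+m\Big(3-\frac74x\Big)+\frac{15}2x-\frac{57}{16}x^2 .$$

This increases with $x$ on $[0,1]$. At $x=1$ it equals $\frac98\ell-\frac\kappa2-\frac{21}{16}\le0$. Hence $\langle Z'\rangle<0$ for $x<1$.

Next we show that $Z$ and $Z'$ both decrease with $s$. We have $Q\ge\kappa-\ell>2$ and $m+x<0$, so

$$\frac{\partial_sZ}{x}=-Q+(2-xs)(m+x+2xs)\le-Q+2xs(2-xs)<0 .$$

With $k=10-\ell\in[6,8]$ and $d=k-3x$, we also have

$$\begin{aligned}
\partial_sZ'&=2m-p+xd+2d\,xs-9x^2s^2\\
&\le5-2k+xd+\frac{d^2}9\le5-2k+\frac{k^2}8<0 .
\end{aligned}$$

Thus $Z^{-3/2}$ increases and $Z'$ decreases with $s$. Chebyshev's integral inequality gives $\langle Z^{-3/2}Z'\rangle\le\langle Z^{-3/2}\rangle\langle Z'\rangle<0$, so $q'>0$. ∎

**Lemma 5.** *In region IV with $\ell\ge23/6$, one has $q'''>0$ whenever $\eta\le2\ell/27$.*

*Proof.* We show that $K=Z^{-1/2}$ satisfies $K'''>0$ for every $s$. Define

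$$A=\frac{s}{2-xs},\qquad B=\frac{Q'}Q,\qquad C=\frac{Q''}{Q}=\frac{2s_2}Q .$$

The Leibniz rule gives

$$\begin{aligned}
\frac{8K'''}K&=15A^3-9A^2B+9AB^2-15B^3+6C(3B-A)\\
&=(3B-A)(6C+2A^2-5B^2)+A\,(17A^2-15AB+4B^2).
\end{aligned}$$

The last term is nonnegative, since $A\ge0$ and $15^2<4\cdot17\cdot4$. It remains to show that both factors of the first term are positive.

*First factor.* The sign of $3B-A$ is that of

$$3(2-xs)Q'-sQ=\sum_{i=0}^3h_i\,s^i(1-s)^{3-i},$$

where

$$\begin{aligned}
h_0&=3\ell-6-12\eta,\\
h_1&=\ell(11+2\eta)-\kappa-22-46\eta-7\eta^2,\\
h_2&=\ell(11+6\eta)-2\kappa-9-66\eta-21\eta^2,\\
h_3&=\ell(3+4\eta)-\kappa-18\eta-21\eta^2 .
\end{aligned}$$

Put $\lambda=2\ell/27$. Then $0.28<\lambda<1$, $\kappa<6+27\lambda^2$ and $0<\eta\le\lambda$. Each $h_i$ is nonincreasing in $\kappa$ and concave in $\eta$. It is therefore enough to take $\kappa=6+27\lambda^2$ and $\eta\in\{0,\lambda\}$, which gives the following values.

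| | $\eta=0$ | $\eta=\lambda$ |
|---|---|---|
| $h_0$ | $40.5\lambda-6$ | $28.5\lambda-6$ |
| $h_1$ | $148.5\lambda-28-27\lambda^2$ | $102.5\lambda-28-7\lambda^2$ |
| $h_2$ | $148.5\lambda-21-54\lambda^2$ | $82.5\lambda-21+6\lambda^2$ |
| $h_3$ | $40.5\lambda-6-27\lambda^2$ | $22.5\lambda-6+6\lambda^2$ |

Each entry is concave or increasing in $\lambda$, and is positive at $\lambda=0.28$ and at $\lambda=1$. Hence $3B>A$. In particular $Q'>0$.

*Second factor.* Using $A\ge s/2$ and $Q^2/2\ge6Q-18$, we get

$$Q^2(6C+2A^2-5B^2)\ge\Psi:=(12s_2+6s^2)\,Q-18s^2-5Q'^2 .$$

Now $\partial_x\Psi=(6s^2-8s_2)Q'$, and $Q'$ stays positive as $x$ increases. So $\Psi$ is bounded below by its value at $x=1$, where

$$Q=\kappa-\frac\ell2(1-s)+(1-s)^2,\qquad Q'=\Big(\frac\ell2-1\Big)s_1+2s^2 .$$

There $\Psi$ is increasing in $\kappa$ and jointly concave in $(\ell,\kappa)$. Region IV lies above the polygonal line with vertices

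$$(\ell,\kappa)=(2,6),\qquad(27/4,\,6),\qquad(27/2,\,33).\tag{7}$$

At these three points we find, respectively,

$$\begin{aligned}
\Psi&=72+60s+90s^2-6s^3-2s^4,\\
64\Psi&=979+230s+3s^2-688s^3-128s^4,\\
16\Psi&=2587+854s+4179s^2-280s^3-32s^4 .
\end{aligned}$$

In each line the constant term exceeds the sum of the absolute values of the negative coefficients. Thus $\Psi>0$ on $[0,1]$. ∎

We can now finish part (ii). If $\ell\le23/6$, Lemma 4 shows that there are no critical points.

Otherwise, Lemma 3 shows that every critical point with $\eta\ge y_1$ is a nondegenerate maximum. A critical point with $q''\ge0$ must therefore have $\eta<2\ell/27$. By Lemma 5, $q'$ is strictly convex from that point on, so it is positive for all larger $x$. Such a point is thus the last critical point. All earlier ones are nondegenerate maxima, and so there is at most one of them. If there are two critical points, $q'$ is negative between them and positive after the second, which is therefore a minimum.

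To see that $q<0$ in region IV, we claim that $(1+y)F'(y)>\ell/2$ on $[0,1]$. This inequality is affine in $(\ell,\kappa)$ and improves as $\kappa$ grows, so it suffices to check the vertices (7). At the first and the third, $F'\ge4$ and $F'\ge45/2$, respectively. At the second,

$$(1+y)F'-\frac\ell2=\frac{21}8-\frac34y-\frac{15}4y^2+3y^3\ge\frac{15}8-\frac{125}{144}>0 .$$

Since $Q$ is the mean of $F'$ over $[\eta,y]$, the claim gives $Z=(1+y)Q>\ell/2$. Then (3) gives $q<0$.

### 4.5 Orbits that share a label

If the central family is present, it is the only family. By part (ii) and Rolle's theorem, it takes each value of $q$ at most three times. Otherwise there are at most three families, and each takes a given value at most once. This proves the bound in part (iii).

For sharpness, start at $(\ell,\kappa)=(27/2,33)$. There $L^2=243/44<12$, so the orbits are central, and $\Pi=-27(1-y)^2$. By Lemma 3(a), $q(1/2)>q(0)$, where $q$ is regarded as a function of $x$ and is extended to $x=0$ by (3).

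Now decrease $\ell$ slightly along the line $\kappa=4\ell-21$. Then $\Pi>0$ just below $y=1$, so $q$ initially decreases. Hence there is an $x_1\in(0,1/2)$ with

$$q(x_1)<q(0)<q(1/2).$$

Finally, increase $\kappa$ slightly. These inequalities persist, but now $\Pi(1)<0$, so $q$ initially increases. Every value slightly above $q(0)$ is then taken twice in $(0,x_1)$ and once in $(x_1,1/2)$. These values include infinitely many rationals, and all the conditions used are open in $(\ell,\kappa)$. This completes the proof of Theorem 2. ∎

Labels with many whirls are also shared, in two ways.

*Three orbits.* If $\sqrt{12}<L<4$ and $2<\ell<r_c^-$, the exterior, inner and outer families are all present. On each of them, $q$ diverges at the energy of the unstable circular orbit. Every sufficiently large label therefore occurs exactly three times.

*Two central orbits.* Fix $2<\ell<6$ and let $L\uparrow\sqrt{12}$, which eventually lies in region II. The end values $q(0)$ and $q(1)$ stay bounded, because

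$$p\to3(1-\ell/6)^2>0,\qquad Q|_{x=1}\ge\kappa-\frac{\ell^2}{16}>\frac{\ell^2}{48}.$$

At $\eta=\ell/6$, however, $Q|_{s=1}=\kappa-\ell^2/12\to0$, so $q\to\infty$ there. Any given sufficiently large label thus occurs exactly twice once $L$ is close enough to $\sqrt{12}$. In particular, the maximum of $q$ can exceed both end values by an arbitrary amount. This corrects the description of this case in [7].

## 5 Equatorial orbits in the rotating Simpson–Visser metric

With rotation, the crossing orbits are most easily classified by their apastron $\rho_0=1/u_0$. In this section $L$ and $\Delta\varphi$ may have either sign.

For $|a|\le1$, let $r_{ph}\in[3,4]$ be the radius of the retrograde Kerr photon orbit. It is the value of $1/u$ at which $1-3u-2|a|u^{3/2}=0$.

**Theorem 6.** *In any traversable rotating Simpson–Visser wormhole, at most one equatorial crossing orbit has a given apastron $\rho_0>\ell$ and a given $\Delta\varphi$. If $|a|\le1$ and $\rho_0\ge r_{ph}$, there is exactly one for every real $\Delta\varphi$.*

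*Proof.* Write $D_0=D(u_0)$ and $\delta=u^2-u_0^2$. A future-directed geodesic that turns at $u_0$ has

$$\epsilon_0:=E-aju_0^2=\sqrt{D_0(1+j^2u_0^2)} .$$

These geodesics are therefore parametrized by $\beta=j/\epsilon_0$, with $|\beta|<\beta_*=1/(u_0\sqrt{D_0})$. From (1),

$$\frac{P}{\epsilon_0^2}=(1-a\delta\beta)^2-D\Big(\frac1{D_0}+\delta\beta^2\Big)=:(u-u_0)\,R,$$

$$\frac N{\epsilon_0}=a+H\beta=:n,\qquad H=D-a^2\delta .$$

Here $R$ is a polynomial in $u$ and $\beta$, and $\partial_\beta R=-2(u+u_0)\,n$. Consequently $HR+(u+u_0)n^2$ does not depend on $\beta$. Evaluating it at $\beta=0$ gives

$$HR+(u+u_0)\,n^2=\frac{2D}{D_0}.\tag{8}$$

*The crossing orbits form an interval.* Let $\mathcal B$ be the open set of real $\beta$ for which $R>0$ on $[u_0,1/\ell]$. The crossing orbits correspond to $\mathcal B\cap(-\beta_*,\beta_*)$.

The quantity $1-a\delta\beta$ equals $1$ at $u_0$ and cannot vanish while $P\ge0$. Hence $\beta\in\mathcal B$ is equivalent to the two conditions

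$$R(u_0,\beta)=-\frac{D'(u_0)}{D_0}-4au_0\beta-2u_0D_0\beta^2>0,$$

$$1-a\delta\beta-\sqrt{D\,(1/D_0+\delta\beta^2)}>0\quad\text{for all }u\in(u_0,1/\ell].$$

Both left-hand sides are concave in $\beta$, and the first is negative for large $|\beta|$. So $\mathcal B$ is a bounded interval, possibly empty.

*Monotonicity.* By (8), the integrand of (2) satisfies

$$\partial_\beta\,\frac{n\,\omega}{D\sqrt{(u-u_0)R}}=\frac{2\,\omega}{D_0\sqrt{u-u_0}\;R^{3/2}}>0 .\tag{9}$$

Thus $\Delta\varphi$ is strictly increasing on $\mathcal B$. This proves uniqueness.

*Range.* Let $|a|\le1$, so that $\ell>r_+\ge1$. Then

$$R(u,0)=\frac{2-a^2(u+u_0)}{D_0}>0,$$

and so $0\in\mathcal B$.

At an endpoint of $\mathcal B$ we have $\beta\ne0$. The polynomial $R$ is then not identically zero, since its $u^2$ coefficient is $2\beta^2$. It is nonnegative on $[u_0,1/\ell]$ and vanishes at some point $u_1$ of that interval. By (8), $n(u_1)\ne0$.

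This zero is either double or coincides with an endpoint singularity of (2). In both cases the limiting integrand is not integrable. By (9) and monotone convergence, $\Delta\varphi$ tends to $+\infty$ at the upper end of $\mathcal B$ and to $-\infty$ at the lower end.

It remains to check that all of $\mathcal B$ consists of timelike orbits. We have

$$\tfrac12u_0D_0\,R(u_0,\pm\beta_*)=u_0-\big(\sqrt{D_0}\pm au_0\big)^2 .$$

The condition $\rho_0\ge r_{ph}$ is equivalent to $\sqrt{D_0}\ge\sqrt{u_0}+|a|u_0$, and it makes both values nonpositive. Hence $\pm\beta_*\notin\mathcal B$. Since $\mathcal B$ is an interval containing $0$, it lies in $(-\beta_*,\beta_*)$. ∎

Under the conditions of the second statement, every rational label is therefore realized by exactly one periodic crossing orbit with the given apastron.

## 6 Conclusion

We have determined how far the label $(z,w,v)$ identifies a periodic orbit of the static Simpson–Visser metric at fixed angular momentum. Within each of the exterior, inner and outer families it identifies the orbit uniquely. In the central family a label with $w\ge0$ occurs at most twice, while a label with $w=-1$ can occur three times. The total is never more than three.

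This matters when orbits are constructed by bisection in the energy, as in [7]. That procedure is justified for the first three families. In the central family it can miss orbits, because $q(E)$ may have up to three monotonic branches. Fixing the apastron instead of the angular momentum removes the ambiguity for crossing orbits, with or without rotation.

We have not bounded the number of crossing orbits per label at fixed $L$ when $a\neq0$, and we have not treated non-equatorial orbits. Both questions remain open.
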